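\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\EDD}{EDD}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pyr}{Pyr}

\title[Euclidean Distance Degree via the Lagrangian]{Euclidean Distance Degree and mixed volume via the Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 90C26}
\keywords{Euclidean Distance Degree, Newton polytopes, mixed volume}

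\begin{document}

\begin{abstract}
Breiding, Sottile, and Woodcock proved that the Euclidean Distance Degree of a general sparse polynomial with a constant term is the mixed volume of its Lagrange multiplier equations. We give a short proof. Once the multiplier is inverted, these equations are the gradient of one polynomial, and Bernstein's criterion follows from two observations, one for nonnegative weights and one for all others. We also shorten the derivation of their formula for a box.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a real polynomial in $x=(x_1,\dotsc,x_n)$ and let $u\in\RR^n$ be a point with $f(u)\neq0$. Finding the point of the hypersurface $f=0$ nearest to $u$ leads to the \emph{Lagrange multiplier equations}
\begin{equation}\label{Eq:Lagrange}
  \calL_{f,u}(\lambda,x)\ :=\
  \begin{bmatrix} f(x)\\ \nabla f(x)-\lambda(u-x)\end{bmatrix}\ =\ 0\,.
\end{equation}
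From now on $f$ and $u$ may be complex. The \emph{Euclidean Distance Degree} $\EDD(f)$ is the number of isolated solutions of~\eqref{Eq:Lagrange} in $\CC^{n+1}$ for general $u$; see~\cite{BSW,DHOST}. The word ``isolated'' matters only when $f=\nabla f=0$ has infinitely many solutions, each of which solves~\eqref{Eq:Lagrange} with $\lambda=0$.

Breiding, Sottile, and Woodcock~\cite{BSW} showed that if $f$ has a constant term, then $\EDD(f)$ is at most the mixed volume of the Newton polytopes of~\eqref{Eq:Lagrange}, with equality for general coefficients. Equality is the delicate part, because the same coefficients occur in several equations. By a theorem of Bernstein, it reduces to showing that the facial systems of~\eqref{Eq:Lagrange} have no solutions. Their proof lists seven possible shapes for a facial equation and then treats three cases, two of which split further.

Nguyen and Pham~\cite{NP} extended this case analysis to complete intersections. Lindberg, Monin, and Rose~\cite{LMR} handled other objective functions by toric intersection theory, under extra hypotheses on the supports. Closest to our point of view is Selyanin~\cite{Sel25,Sel26}, who recovers the formulas of~\cite{BSW,NP} from the $e$-Newton number, which counts the critical points of a single general polynomial. That theory rests on Esterov's formula for critical complete intersections and on Euler obstructions of toric varieties.

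We keep Bernstein's criterion, but we take faces of the Lagrangian rather than of the separate equations. The only distinction left is whether some weight is negative, and each alternative takes a few lines. Besides Bernstein's criterion, the proof uses only the theorems of Sard and Rouch\'e.

The ingredients are not new. The Lagrangian is classical, and it is used for sparse problems in~\cite{LMR}. Both Euler's formula and the rule for differentiating a face appear in~\cite[Lemmas~8 and~9]{BSW}, where they are applied to $f$. Our treatment of negative weights is the standard argument for polynomials that are convenient and nondegenerate at infinity, in the tradition of Kouchnirenko~\cite{Kou} and Broughton~\cite{Bro}; see~\cite[Sect.~5]{Mondal} for a local version. Our contribution is to observe that this argument, together with one remark on nonnegative weights, replaces the whole case analysis.

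\section{Statement of main results}

Fix a finite set $\calA\subset\NN^n$ with $0\in\calA$, and let $\CC^\calA$ be the space of polynomials $f=\sum_{\alpha\in\calA}c_\alpha x^\alpha$. Such a polynomial has \emph{support} $\calA$ if no $c_\alpha$ vanishes. A property holds for \emph{general} parameters if it holds on a nonempty Zariski open set. The real points of such a set are open and dense among all real parameters, so our statements include their real versions.

Let $P,P_1,\dotsc,P_n\subset\RR^{n+1}$ be the Newton polytopes of the entries of $\calL_{f,u}$ when all $c_\alpha$ and all $u_i$ are nonzero. They depend only on $\calA$. The standard basis of $\RR^{n+1}$ is $\be_0,\dotsc,\be_n$, where the index $0$ belongs to the multiplier. Mixed volume in $\RR^m$ is normalized by $\MV(K,\dotsc,K)=m!\Vol(K)$.

The following contains the main theorem of Breiding, Sottile, and Woodcock~\cite[Theorem~1]{BSW}.

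\begin{theorem}\label{Th:main}
For every $f\in\CC^\calA$ and every $u\in\CC^n$, the system $\calL_{f,u}=0$ has at most $\MV(P,P_1,\dotsc,P_n)$ isolated solutions in $\CC^{n+1}$, counted with multiplicity. In particular,
\[
   \EDD(f)\ \leq\ \MV(P,P_1,\dotsc,P_n)\,.
\]
Equality holds on a dense Zariski open set $U$ of polynomials with support $\calA$. For $f\in U$ and general $u$, every solution is simple and lies in $(\CC^\times)^{n+1}$.
\end{theorem}

We also reprove their application~\cite[Theorem~2]{BSW}. For positive integers $a=(a_1,\dotsc,a_n)$, let $B(a)$ be the box $[0,a_1]\times\dotsb\times[0,a_n]$, and let $e_k$ be the $k$th elementary symmetric polynomial.

\begin{theorem}\label{Th:box}
Every $f$ with Newton polytope $B(a)$ satisfies $\EDD(f)\leq\sum_{k=1}^n k!\,e_k(a)$, and a general such $f$ attains this bound.
\end{theorem}

\subsection{Outline}
Section~\ref{S:Bernstein} introduces the Lagrangian and deduces Theorem~\ref{Th:main} from two statements about it. These are proved in Section~\ref{S:faces}. Section~\ref{S:box}, which is not needed for Theorem~\ref{Th:main}, proves Theorem~\ref{Th:box}.

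\section{Bernstein's Theorem and the Lagrangian}\label{S:Bernstein}

A vector $w\in\ZZ^m$ assigns the \emph{weight} $w\cdot\beta$ to a monomial $z^\beta$ in $m$ variables. For a nonzero polynomial $g$, let $g_w$ be the sum of its terms of least weight. Applying this to each entry of a system $G$ gives the \emph{facial system} $G_w$.

\begin{proposition}[{Bernstein~\cite[Theorem~B]{Ber}}]\label{P:Bernstein}
Let $G$ be a system of $m$ nonzero polynomials in $m$ variables with Newton polytopes $K_1,\dotsc,K_m$. Suppose that for every nonzero $w\in\ZZ^m$, the system $G_w=0$ has no solution in $(\CC^\times)^m$. Then $G=0$ has exactly $\MV(K_1,\dotsc,K_m)$ solutions in $(\CC^\times)^m$, counted with multiplicity.
\end{proposition}

The \emph{Lagrangian} is the following polynomial in $z=(z_0,\dotsc,z_n):=(\mu,x_1,\dotsc,x_n)$:
\[
   \Phi\ :=\ \mu f(x)\ +\ \sum_{i=1}^n\bigl(\tfrac12x_i^2-u_ix_i\bigr)\,.
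\]
With $\partial_i=\partial/\partial z_i$, the entries of its gradient $\nabla\Phi$ are
\begin{equation}\label{Eq:gradient}
   \partial_0\Phi\ =\ f
   \qquad\text{and}\qquad
   \partial_i\Phi\ =\ \mu\,\partial_if+x_i-u_i\quad(1\leq i\leq n)\,.
\end{equation}
The proof turns on the linear part $c_0\mu-u_1x_1-\dotsb-u_nx_n$ of $\Phi$. Because $0\in\calA$, \emph{every variable occurs there, with a parameter of its own as coefficient.} This yields the next two statements, as we show in Section~\ref{S:faces}.

\begin{lemma}\label{L:general}
For general $(f,u)\in\CC^\calA\times\CC^n$, all $c_\alpha$ and $u_i$ are nonzero and the following hold.
\begin{enumerate}
\item[(a)] $f$ and $\nabla f$ have no common zero in $\CC^n$.
\item[(b)] Every zero of $\nabla\Phi$ in $\CC^{n+1}$ is simple and lies in $(\CC^\times)^{n+1}$.
\item[(c)] If $\Psi$ is the sum of a nonempty set of terms of $\Phi$, then $\Psi$ and $\nabla\Psi$ have no common zero in $(\CC^\times)^{n+1}$.
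\end{enumerate}
\end{lemma}

\begin{theorem}\label{Th:faces}
Let $(f,u)$ be as in Lemma~\ref{L:general} and let $w\in\ZZ^{n+1}$ be nonzero. Then $(\nabla\Phi)_w$ has no zero in $(\CC^\times)^{n+1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $W\subset\CC^\calA\times\CC^n$ be a nonempty Zariski open set on which Lemma~\ref{L:general} holds, and let $(f,u)\in W$. By~(a), every solution of $\calL_{f,u}=0$ has $\lambda\neq0$, and by~(b), every zero of $\nabla\Phi$ has $\mu\neq0$. Substituting $\lambda=1/\mu$ in $\calL_{f,u}$ and multiplying the last $n$ entries by $\mu$ gives~\eqref{Eq:gradient}. The solutions of the two systems therefore correspond, with their multiplicities.

The substitution reflects all Newton polytopes in the $0$th coordinate, and the multiplication translates them. Neither changes the mixed volume. Hence Proposition~\ref{P:Bernstein}, Theorem~\ref{Th:faces}, and~(b) show that $\calL_{f,u}=0$ has exactly $\MV(P,P_1,\dotsc,P_n)$ solutions in $\CC^{n+1}$, all simple and all in the torus. Take for $U$ the projection of $W$ to $\CC^\calA$. It is nonempty and Zariski open, and so is the set $\{u\mid(f,u)\in W\}$ for each $f\in U$.

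Now let $(f,u)$ be arbitrary. Surround the isolated solutions of $\calL_{f,u}=0$ by disjoint closed balls, each containing no solution but its center. Rouch\'e's Theorem~\cite[\S2]{AY} says that polynomial maps $G,G'\colon\CC^m\to\CC^m$ with $\|G'-G\|<\|G\|$ on the boundary of a ball have equally many zeros inside it, counted with multiplicity. Since $W$ is dense, some $(f',u')\in W$ is so close to $(f,u)$ that this applies to $\calL_{f,u}$ and $\calL_{f',u'}$ on each of our balls. The multiplicities of the centers thus sum to at most $\MV(P,P_1,\dotsc,P_n)$.
\end{proof}

\subsection{An example}
We illustrate Theorem~\ref{Th:faces} with the polynomial used in~\cite[Sect.~4.1]{BSW},
\[
  f\ =\ c_{00}+c_{10}x_1+x_2\,q(x_1)\,,\qquad q\ =\ c_{01}+c_{11}x_1+c_{21}x_1^2\,.
\]
If $(\mu,x_1,x_2)$ have the weights $w=(0,0,1)$, then
\[
  (\nabla\Phi)_w\ =\ \bigl(c_{00}+c_{10}x_1\,,\ \mu c_{10}+x_1-u_1\,,\ \mu q-u_2\bigr)\ =\ (\nabla\Phi)(\mu,x_1,0)\,,
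\]
which has no zero by~(b). If $w=(-1,0,-1)$, then $\Phi_w=\mu x_2q+\frac12x_2^2$ and
\[
  (\nabla\Phi)_w\ =\ \bigl(x_2q\,,\ \mu x_2q'\,,\ \mu q+x_2\bigr)\ =\ \nabla(\Phi_w)\,.
\]
Since $2\Phi_w=\mu\,\partial_0(\Phi_w)+x_2\,\partial_2(\Phi_w)$, this has no zero in the torus by~(c). Every weight is handled in one of these two ways.\hfill$\diamond$

\section{The facial systems of the gradient are empty}\label{S:faces}

All of our genericity statements come from one form of Sard's Theorem.

\begin{lemma}\label{L:Sard}
Let $Y$ be $\CC^m$ or $(\CC^\times)^m$, and let $g\colon Y\times\CC^N\to\CC^r$ be a regular map. For general $(b,t)\in\CC^r\times\CC^N$, the Jacobian matrix $\partial g/\partial y$ has rank $r$ at every solution $y\in Y$ of $g(y,t)=b$. In particular, there is no solution if $m<r$.
\end{lemma}

\begin{proof}
The differential of $(y,t)\mapsto(g(y,t),t)$ is surjective exactly where $\partial g/\partial y$ has rank $r$. By the algebraic Sard Theorem~\cite[Prop.~III.10.6]{Har}, the points where it is not surjective map into a proper subvariety of $\CC^r\times\CC^N$.
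\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:general}]
We apply Lemma~\ref{L:Sard} finitely many times. Each time we name $b$, and $t$ consists of the remaining parameters among the $c_\alpha$ and $u_i$.

(a) Use the equation $f=0$ on $\CC^n$, with $b=-c_0$.

(b) By~\eqref{Eq:gradient}, the system $\nabla\Phi=0$ has the form $g(z,t)=b$ with $b=(-c_0,u_1,\dotsc,u_n)$. So its Jacobian matrix is invertible at each solution. On a hyperplane $z_j=0$ it consists of $n{+}1$ equations of the same form in $n$ unknowns, so it has no solution there.

(c) The terms of $\Phi$ are $c_\alpha\mu x^\alpha$, $-u_ix_i$, and $\frac12x_i^2$. If $\Psi$ has only terms of the last kind, then $\partial_i\Psi=x_i$ for some $i$, and this has no zero in the torus. Otherwise $\Psi$ has a term $cz^\beta$ whose coefficient is, up to sign, a parameter found in no other term. Use the equation $z^{-\beta}\Psi=0$ on the torus, with $b=-c$. Then $z^{-\beta}\Psi$ and its gradient have no common zero there, and by the product rule the same is true of $\Psi$.
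\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:faces}]
Suppose that $p\in(\CC^\times)^{n+1}$ is a zero of $(\nabla\Phi)_w$.\smallskip

\noindent{\bf Case 1 (no weight is negative):}
Form $p'$ from $p$ by replacing $p_j$ with $0$ whenever $w_j>0$. Each $\partial_i\Phi$ has a nonzero constant term. Its terms of least weight are therefore those of weight $0$, that is, those containing no variable of positive weight. Hence
\[
   (\nabla\Phi)(p')\ =\ (\nabla\Phi)_w(p)\ =\ 0\,.
\]
As $w\neq0$, the point $p'$ has a zero coordinate. This contradicts Lemma~\ref{L:general}(b).\smallskip

\noindent{\bf Case 2 (some weight $w_j$ is negative):}
The monomial $z_j$ occurs in $\Phi$, so the common weight $d$ of the terms of $\Phi_w$ satisfies $d\leq w_j<0$. The operator $\partial_i$ lowers by $w_i$ the weight of each term that it does not kill. Thus $\partial_i(\Phi_w)$ is either zero or equal to $(\partial_i\Phi)_w$, and in both events it vanishes at $p$. Summing Euler's identity $\sum_iw_iz_i\partial_iz^\beta=(w\cdot\beta)z^\beta$ over the terms of $\Phi_w$ gives
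\[
   d\cdot\Phi_w(p)\ =\ \sum_{i=0}^n w_i\,p_i\,\partial_i(\Phi_w)(p)\ =\ 0\,.
\]
As $d\neq0$, the point $p$ is a common zero of $\Phi_w$ and $\nabla(\Phi_w)$. This contradicts Lemma~\ref{L:general}(c).
\end{proof}

The proof of Theorem~\ref{Th:main} is now complete.

\begin{remark}[Complete intersections]
Let $f_1,\dotsc,f_k$ be general polynomials whose supports contain $0$, and replace $\mu f$ in $\Phi$ by $\mu_1f_1+\dotsb+\mu_kf_k$. Every variable still occurs in the linear part with a parameter of its own. The proofs of~(b), (c), and Theorem~\ref{Th:faces} therefore carry over to $n{+}k$ variables, and the number of zeros of $\nabla\Phi$ is the mixed volume of its Newton polytopes. By Lemma~\ref{L:Sard}, the $\nabla f_j$ are linearly independent along $f_1=\dotsb=f_k=0$. So these zeros correspond bijectively to the critical points of the squared distance on that variety, and we recover~\cite[Theorem~1.2]{NP}.\hfill$\diamond$
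\end{remark}

\section{The Euclidean Distance Degree of a box}\label{S:box}

Let $\calA=B(a)\cap\ZZ^n$, and regard boxes as subsets of $\{0\}\times\RR^n$. Then $P=B(a)$, and $P_i$ is
\[
  P_i(a)\ :=\ \conv\bigl(B(a_1,\dotsc,a_i{-}1,\dotsc,a_n)\cup\{\be_0,\be_0+\be_i\}\bigr)\,.
\]
By Theorem~\ref{Th:main}, it remains to compute $M(a):=\MV(B(a),P_1(a),\dotsc,P_n(a))$. We follow the reduction to pyramids in~\cite[Sect.~6]{BSW}. There the pyramids require a second analysis of facial systems, which we replace by Lemma~\ref{L:pyramid}.

\subsection{Mixed volumes}
Mixed volume is symmetric and is additive in each argument under Minkowski sum. We need two more standard formulas~\cite[Sects.~5.1 and~5.3]{Sch} for polytopes $K,K_1,\dotsc,K_n\subset\RR^{n+1}$. If $\pi_j$ deletes the $j$th coordinate and $s>0$, then
\begin{equation}\label{Eq:segment}
  \MV([0,s\be_j],K_1,\dotsc,K_n)\ =\ s\,\MV(\pi_jK_1,\dotsc,\pi_jK_n)\,.
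\end{equation}
For a unit vector $\nu$, let $h_K(\nu)$ be the maximum of $y\mapsto\nu\cdot y$ on $K$, and let $K^\nu$ be the face where it is attained. Then
\begin{equation}\label{Eq:facets}
  \MV(K,K_1,\dotsc,K_n)\ =\ \sum_{\|\nu\|=1}h_K(\nu)\,\MV(K_1^\nu,\dotsc,K_n^\nu)\,.
\end{equation}
The mixed volumes on the right are taken in $\nu^\perp$ after translation, and only finitely many are nonzero.

\subsection{Pyramids}
Put $\Pyr(a):=\conv(B(a)\cup\{\be_0\})$. We allow the empty list $a$, for which $n=0$, $B(a)=\{0\}$, and $M(a)=0$.

\begin{lemma}\label{L:pyramid}
$\MV(\Pyr(a),P_1(a),\dotsc,P_n(a))=1+M(a)$.
\end{lemma}

\begin{proof}
For $n=0$ both sides equal $1$. For $n\geq1$, compare~\eqref{Eq:facets} for $K=\Pyr(a)$ and for $K=B(a)$, with $K_i=P_i(a)$. The summands agree unless $\nu_0>h_{B(a)}(\nu)$. In that case $\nu$ is larger at $\be_0$ than anywhere on $B(a)$, so each face $P_i(a)^\nu$ lies in the segment $[\be_0,\be_0+\be_i]$. If $\nu_i\neq0$ for some $i\geq1$, then this face is a point and both summands vanish. This leaves $\nu=\be_0$, where the summands differ by $\MV([0,\be_1],\dotsc,[0,\be_n])=1$.
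\end{proof}

\subsection{Proof of Theorem~\ref{Th:box}}
The projection $\pi_j$ sends $P_j(a)$ to $\Pyr(\pi_ja)$, and it sends the other $P_i(a)$ to the corresponding polytopes for the shorter list $\pi_ja$. Since $B(a)=\sum_j[0,a_j\be_j]$, additivity, \eqref{Eq:segment}, and Lemma~\ref{L:pyramid} give
\[
   M(a)\ =\ \sum_{j=1}^n a_j\bigl(1+M(\pi_ja)\bigr)\,.
\]
By induction on $n$, the number $M(a)$ is the sum of the products $a_{j_1}\dotsb a_{j_k}$ over all nonempty sequences of distinct indices. A set of $k$ indices has $k!$ orderings, so $M(a)=\sum_{k=1}^nk!\,e_k(a)$.\qed

\end{document}
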